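\documentclass[a4paper,oneside,11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\swapnumbers
\theoremstyle{definition}
\newtheorem{Def}{Definition}[subsection]
\newtheorem{Not}[Def]{Notation}
\newtheorem{Hyp}[Def]{Hypothesis}
\theoremstyle{plain}
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Cor}[Def]{Corollary}
\theoremstyle{remark}
\newtheorem{Rq}[Def]{Remark}

\newcommand{\Frat}{\mathrm{Frat}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\diag}{\mathrm{diag}}

\title{Generators of maximal pro-$p$ subgroups via reflections in the walls of an alcove}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For a quasi-split simply connected simple group over a local field of odd residue characteristic $p$, Loisel determined the Frattini subgroup and the minimal number of generators of a maximal pro-$p$ subgroup.
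We give a short proof of his results, with no structure constants and no induction on roots.
Beyond small matrix computations in $\mathrm{SL}_2$ and $\mathrm{SU}_3$, it uses only the homogeneity of commutators and the reflections in the walls of an alcove.
It also gives the exact number of generators for $\mathrm{SU}_3$, and shows that the Frattini subgroup is the abstract derived subgroup whatever the characteristic of the field.
\end{abstract}

\tableofcontents

\section{Introduction}

Throughout, $K$ is a non-Archimedean local field whose residue field has $p^m$ elements, and $G$ is an absolutely almost simple, simply connected, quasi-split $K$-group.
The locally compact group $G(K)$ has maximal pro-$p$ subgroups, and any two of them are conjugate \cite{LoiselProfinite}.
Let $P$ be one of them.

\subsection{The number of generators}

Write $d(P)$ for the smallest cardinality of a set generating a dense subgroup of $P$.
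Let $\Phi$ be the relative root system of $G$, let $l \geq 1$ be its rank, and let $n$ be the absolute rank of $G$.
Let $L/K$ be the splitting field of the short roots.
It has degree $1$, $2$ or $3$, and we count the trivial extension as unramified.

\begin{Hyp}\label{hyp}
We have $p \neq 2$. If $\Phi$ has type $G_2$ or $BC_l$, we also have $p \neq 3$.
\end{Hyp}

\begin{Thm}\label{thm:intro:number}
Under Hypothesis \ref{hyp},
$$d(P) = \begin{cases} m(l+1) & \text{if } L/K \text{ is ramified,}\\ m(n+1) & \text{if } L/K \text{ is unramified.}\end{cases}$$
\end{Thm}

Except in type $BC_1$, this is the main theorem of Loisel \cite[1.1.1 and 5.2.2]{Loisel}.
In type $BC_1$ he obtains $2m \leq d(P) \leq 6m$ in the ramified case and $3m \leq d(P) \leq 9m$ in the unramified case, so his lower bounds are the true values.
Split groups had been treated over $\mathbb{F}_q((t))$ by Capdeboscq and R\'emy \cite{CapdeboscqRemy}, and over $\mathbb{Q}_p$ by Cornut and Ray \cite{CornutRay}.
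Commutator subgroups of parahoric subgroups were computed earlier by Prasad and Raghunathan \cite[\S 6]{PrasadRaghunathan}.
For split groups over unramified extensions of $\mathbb{Q}_p$ and large $p$, the graded Lie algebra of $P$ is described in \cite{Ariaz, DottoLeHung}.

\subsection{The Frattini subgroup}

We put $[g,h] = ghg^{-1}h^{-1}$, and $[P,P]$ denotes the abstract derived subgroup.
The Frattini subgroup $\Frat(P)$ is the closure of $P^p[P,P]$, and a subset generates $P$ topologically exactly when it does so modulo $\Frat(P)$ \cite[1.9 and 1.13]{DDMS}.
Theorem \ref{thm:intro:number} is therefore a consequence of the following description.

\begin{Thm}\label{thm:intro:frattini}
Assume Hypothesis \ref{hyp}, and let $C$ be the alcove fixed by $P$ in the Bruhat--Tits building.
\begin{enumerate}
\item[(1)] We have $\Frat(P) = P^p[P,P] = [P,P]$, and this subgroup is open.
\item[(2)] In the decomposition of $P$ into a toric factor and root factors, $\Frat(P)$ is obtained by moving the $l+1$ factors attached to the walls of $C$ one step down their filtration, and keeping all the other factors.
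\item[(3)] If $\Phi$ is reduced, $\Frat(P)$ is the unique maximal pro-$p$ subgroup of the pointwise stabilizer of the combinatorial ball of radius $1$ around $C$.
\end{enumerate}
\end{Thm}

The precise form is Theorem \ref{thm:frattini}.
It contains \cite[1.2.1, 5.1.1 and 5.1.2]{Loisel}.

The main task is to show that most root elements of $P$ lie in $[P,P]$.
In \cite[\S 4]{Loisel}, the commutation formulas of Bruhat and Tits are inverted for each configuration of two roots, and the results are combined by inductions on the height and the length of roots.
We replace all this by two observations.
First, the factors of a commutator of two root elements are homogeneous of distinct small bidegrees, so each factor separately lies in $[P,P]$ (Lemma \ref{lem:factors}).
Second, the reflection in a wall of $C$ forces every root making an acute angle with the inward normal of that wall to be reached by such factors (Proposition \ref{prop:reflection}).
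Since $C$ is bounded, every root makes an acute angle with some inward normal.
The roots proportional to that normal are handled in rank $1$.

The ingredients have precedents.
Coordinates in which commutators are homogeneous are the relative root subschemes of Petrov and Stavrova \cite{PetrovStavrova}.
Separating the factors of a commutator by rescaling is a familiar device, used for one configuration of roots in \cite[\S 2.8]{CornutRay}.
The link between Weyl elements and commutators is due to Tits; compare \cite[Chapter 6]{TitsWeiss}.
Our matrix identities in rank $1$ are standard and also underlie \cite[\S\S 2.2--2.3]{Loisel}, but we only need their image in $P/[P,P]$.
No result of \cite{Loisel} is used.

\subsection{Plan of the paper}

Section \ref{sec:rank:one} introduces coordinates on $P$ and deals with the subgroups of rank $1$.
In Section \ref{sec:building}, the panels of $C$ give an open subgroup $Q$ containing $\Frat(P)$.
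Section \ref{sec:higher} proves the two observations above.
In Section \ref{sec:generators}, we conclude that $Q = [P,P]$ and count generators.
The structure theory that we take as known is stated in Sections \ref{sec:coordinates} and \ref{sec:walls}.

\section{Subgroups of rank \texorpdfstring{$1$}{1}}
\label{sec:rank:one}

Hypothesis \ref{hyp} is in force from now on.
The valuation $\omega$ of $K$ is normalized by $\omega(K^\times) = \mathbb{Z}$ and extended to finite extensions, with $\omega(0) = \infty$.

\subsection{Root groups and their coordinates}
\label{sec:coordinates}

We follow \cite[\S 4.1]{BT2}.
Fix a maximal split torus $S$, its centralizer $T$, and a Borel $K$-subgroup containing $T$.
This gives the positive roots $\Phi^+$ and the basis $\Delta$ of $\Phi$.
For $c \in \Phi$, let $U_c$ be the root group, which contains $U_{2c}$ if $c$ is multipliable, that is, if $2c \in \Phi$.
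Let $L_c$ be the field of definition of an absolute root restricting to $c$, and let $\OO_c$, $\mm_c$, $\kappa_c$ be its ring of integers, maximal ideal and residue field.
Each $L_c$ is isomorphic to $K$ or to $L$.
The Galois orbits of absolute simple roots are indexed by $\Delta$, and the absolute highest root is Galois invariant.
Hence, if $h$ is the highest root of $\Phi$,
\begin{equation}\label{eq:degrees}
\sum_{b \in \Delta} [L_b : K] = n, \qquad L_h = K.
\end{equation}

Fix a Chevalley--Steinberg system.
For each positive non-divisible root $a$, it provides a central isogeny onto $\langle U_a, U_{-a}\rangle$, from $R_{L_a/K}\mathrm{SL}_2$ if $a$ is non-multipliable and from $\mathrm{SU}_3$ otherwise.
We denote images of matrices by the matrices themselves.
We now attach to every root $c$ an $L_c$-line $E_c$ and a map $x_c : E_c \to U_c(K)$.

\paragraph{Non-multipliable $a$.}
Put $E_{\pm a} = L_a$ and
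$$x_a(e) = \begin{pmatrix} 1 & e \\ 0 & 1\end{pmatrix}, \qquad
x_{-a}(e) = \begin{pmatrix} 1 & 0 \\ e & 1\end{pmatrix}, \qquad
\widetilde{a}(t) = \diag(t,t^{-1}).$$
Conjugation by $\widetilde{a}(t)$ multiplies $E_{\pm a}$ by $t^{\pm 2}$.

\paragraph{Multipliable $a$.}
Here $L_a = L$ is quadratic, with conjugation $u \mapsto \bar u$, and $L_{2a} = K$.
Let $L^0$ be the line of elements of trace zero.
As $p \neq 2$, it contains a uniformizer $\varpi$ of $L$.
The groups $U_{\pm a}(K)$ consist of the matrices
$$y_+(u,v) = \begin{pmatrix} 1 & -\bar u & -v \\ 0 & 1 & u \\ 0&0&1\end{pmatrix}, \qquad
y_-(u,v) = \begin{pmatrix} 1 & 0 & 0 \\ u & 1 & 0 \\ -v & -\bar u & 1\end{pmatrix},$$
where $u,v \in L$ and $u \bar u = v + \bar v$.
They multiply by the rule $y_\pm(u,v)\,y_\pm(u',v') = y_\pm(u+u', v+v'+\bar u u')$.
Put $E_{\pm a} = L$, $E_{\pm 2a} = L^0$ and
$$x_{\pm a}(u) = y_\pm(u, u\bar u/2), \quad x_{\pm 2a}(z) = y_\pm(0,z), \quad \widetilde{a}(t) = \diag(t, \bar t/t, 1/\bar t).$$
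Then $y_\pm(u,v) = x_{\pm a}(u)\, x_{\pm 2a}\big((v - \bar v)/2\big)$, and for $c = \pm a$ we have
\begin{equation}\label{eq:heisenberg}
\begin{aligned}
{[x_c(u), x_c(u')]} &= x_{2c}(\bar u u' - u \bar u'),\\
x_c(u)\,x_c(u') &= x_c(u+u')\,[x_c(u), x_c(u'/2)].
\end{aligned}
\end{equation}
Conjugation by $\widetilde{a}(t)$ multiplies $E_a$ by $\bar t^{\,2}/t$, $E_{-a}$ by $\bar t/t^2$, and $E_{\pm 2a}$ by $(t \bar t)^{\pm 1}$.

\paragraph{Unipotent subgroups.}
Call $\Sigma \subset \Phi$ \textbf{special} if it lies in an open half-space and contains every root that is a sum of elements of $\Sigma$.
Let $U_\Sigma$ be the group generated by the $U_c$ for $c \in \Sigma$.
Products over roots are taken in any fixed order in which $2c$ directly follows $c$ when both occur.
We use two standard facts, for which see \cite[\S 21]{Borel} and \cite[\S 6.1]{BT1}.
\begin{description}
\item[(R1)] If $\Sigma$ is special, $(e_c) \mapsto \prod_{c \in \Sigma} x_c(e_c)$ is an isomorphism of $K$-varieties from $\prod_{c\in\Sigma} E_c$ onto $U_\Sigma$. Conjugation by $s \in S$ multiplies the coordinate $e_c$ by $c(s)$.
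\item[(R2)] If $c$ is not a negative multiple of $b$, then $[U_b,U_c] \subset U_{\Sigma(b,c)}$, where $\Sigma(b,c)$ is the set of roots $ib + jc$ with integers $i,j \geq 1$.
\end{description}

\paragraph{The group $P$.}
Since $G$ is simply connected, $T = \prod_{a \in \Delta} \widetilde{a}(R_{L_a/K}\mathbb{G}_m)$ is a direct product \cite[4.4.16]{BT2}.
So the unique maximal pro-$p$ subgroup of $T(K)$ is $T^+ = \prod_{a \in \Delta} \widetilde{a}(1 + \mm_a)$.
Define free $\OO_c$-modules of rank $1$ by
$$\Lambda_c = \begin{cases} \{e \in E_c : \omega(e) \geq 0\} & \text{if } c > 0,\\ \{e \in E_c : \omega(e) > 0\} & \text{if } c < 0.\end{cases}$$
After conjugation (see Section \ref{sec:walls}), we may assume that
\begin{equation}\label{eq:P}
P = \prod_{c<0} x_c(\Lambda_c) \cdot T^+ \cdot \prod_{c>0} x_c(\Lambda_c).
\end{equation}

\begin{Not}
Let $A = P/[P,P]$, written additively, and let $\chi : P \to A$ be the quotient map.
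For $c \in \Phi$, put $f_c = \chi \circ x_c : \Lambda_c \to A$.
\end{Not}

\begin{Lem}\label{lem:torus}
For every root $c$, the map $f_c$ is additive and vanishes on $\mm_c \Lambda_c$.
In particular, its values are killed by $p$.
\end{Lem}

\begin{proof}
If $c$ is non-multipliable, $x_c$ itself is additive.
Otherwise, additivity follows from (\ref{eq:heisenberg}).
If an element of $T^+$ multiplies $E_c$ by $\mu$, then $f_c(\mu e) = f_c(e)$, so $f_c$ vanishes on $(\mu - 1)\Lambda_c$.
It remains to arrange that $\mu - 1$ is a uniformizer of $L_c$.
Let $a$ be the positive non-divisible root proportional to $c$.
If $c$ is non-multipliable, take $\widetilde{a}(1+\pi)$ with $\pi$ a uniformizer of $L_c$; then $\mu = (1+\pi)^{\pm 2}$, and $p \neq 2$.
If $c$ is multipliable, take $\widetilde{a}(1+\varpi)$; then $\mu \equiv 1 - 3\varpi \pmod{\varpi^2}$, and $p \neq 3$.
\end{proof}

\subsection{The case of \texorpdfstring{$\mathrm{SL}_2$}{SL2}}

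\begin{Lem}\label{lem:SL2}
If $a > 0$ is neither multipliable nor divisible, then $\chi$ vanishes on $\widetilde{a}(1+\mm_a)$.
\end{Lem}

\begin{proof}
For $t = 1 + e$ with $e \in \mm_a$, we have
$$x_a(1)\, x_{-a}(e) = \begin{pmatrix} t & 1 \\ e & 1 \end{pmatrix} = x_{-a}(e/t)\, \widetilde{a}(t)\, x_a(1/t).$$
Apply $\chi$.
By Lemma \ref{lem:torus}, $f_a(1/t) = f_a(1)$ and $f_{-a}(e/t) = f_{-a}(e)$.
\end{proof}

\subsection{The case of \texorpdfstring{$\mathrm{SU}_3$}{SU3}}

\begin{Lem}\label{lem:SU3}
If $a > 0$ is multipliable, then $\chi$ vanishes on $\widetilde{a}(1+\mm_a)$, and $f_{2a} = 0$ and $f_{-a} = 0$.
\end{Lem}

\begin{proof}
Write $\OO = \OO_a = \Lambda_a$ and $\mm = \mm_a = \Lambda_{-a}$.
For $z \in \Lambda_{2a}$, we have $x_{2a}(z) = [x_a(1), x_a(z/2)]$ by (\ref{eq:heisenberg}).
Hence $f_{2a} = 0$.

Consider $y_+(u,v)$ with $v \in \OO$, and $y_-(r,s)$ with $s \in \mm$.
Then $u \in \OO$ and $r \in \mm$, both matrices lie in $P$, and
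$$\chi\big(y_+(u,v)\big) = f_a(u), \qquad \chi\big(y_-(r,s)\big) = f_{-a}(r) + f_{-2a}\big((s - \bar s)/2\big).$$
Since $L^0 = K\varpi$, we have $\mm_{-2a}\Lambda_{-2a} = L^0 \cap \mm^2$.
So, by Lemma \ref{lem:torus}, the terms above depend only on $u$ modulo $\mm$ and on $r,s$ modulo $\mm^2$.

The top left entry of $y_+(u,v)\,y_-(r,s)$ is $t = 1 - \bar u r + vs \in 1 + \mm$.
This product therefore lies in the big cell, and its first row and first column give
$$y_+(u,v)\, y_-(r,s) = y_-\Big(\frac{r - us}{t}, \frac{s}{t}\Big)\; \widetilde{a}(t)\; y_+\Big(\frac{u - \bar v r}{\bar t}, \frac{v}{t}\Big).$$
When we apply $\chi$, the terms in $f_a$ and in $f_{-2a}$ cancel, and we are left with
\begin{equation}\label{eq:SU3}
\chi\big(\widetilde{a}(1 - \bar u r + vs)\big) = f_{-a}(us).
\end{equation}

First take $u = v = 2$ and $s = r \bar r/2$.
As $s \in \mm^2$, we get $\chi\big(\widetilde{a}(1 - 2r + r\bar r)\big) = 0$ for all $r \in \mm$.
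Every $t \in 1 + \mm$ equals $1 - 2r + r \bar r$ for some $r \in \mm$, because the contraction $r \mapsto (1 - t + r \bar r)/2$ of $\mm$ has a fixed point.
Thus the left side of (\ref{eq:SU3}) is always zero.
Now take $(r,s) = (0,\varpi)$ and $v = u\bar u/2$.
We get $f_{-a}(u\varpi) = 0$ for all $u \in \OO$.
\end{proof}

\section{The alcove fixed by \texorpdfstring{$P$}{P}}
\label{sec:building}

In this section we read off from the building an elementary abelian quotient of $P$, with one summand for each wall of the alcove.

\subsection{Walls and panels}
\label{sec:walls}

Identify the apartment of $S$ with $\mathbb{A} = X_*(S) \otimes \mathbb{R}$, taking as origin the point defined by the Chevalley--Steinberg system.
For a facet $F$, let $G_F$ be its stabilizer in $G(K)$ and let $G_F^+$ be the pro-unipotent radical of $G_F$, an open normal pro-$p$ subgroup.
We use the following basic facts of Bruhat--Tits theory; see \cite[\S\S 6.1--6.4, 7.1, 7.4]{BT1}, \cite[\S\S 4.2, 4.6]{BT2} and \cite[\S 3]{Tits}, and \cite{LoiselProfinite} for the last assertion of (B4).
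\begin{description}
\item[(B1)] For $e \in E_c \setminus \{0\}$, the set of points of $\mathbb{A}$ fixed by $x_c(e)$ is $\{c + \omega(e) \geq 0\}$. The boundaries of these half-spaces are the walls. If $\Sigma$ is special, an element $\prod x_c(e_c)$ of $U_\Sigma(K)$ fixes a point of $\mathbb{A}$ if and only if all its factors do.
\item[(B2)] Let $u = x_b(e) \neq 1$. There are $v,v' \in U_{-b}(K)$, fixing the wall $\{b + \omega(e) = 0\}$ pointwise, such that $w = vuv'$ conjugates each $U_c$ to $U_{c - \langle c, b^\vee\rangle b}$.
\item[(B3)] For $F \subset \mathbb{A}$, the group $G_F^+$ consists of the products
$$\prod_{c<0} x_c(e_c) \cdot t \cdot \prod_{c>0} x_c(e_c)$$
with $t \in T^+$ and $c + \omega(e_c) > 0$ on $F$ for all $c$. As always in the big cell, the factors are unique.
\item[(B4)] The group $G(K)$ preserves types and is transitive on alcoves. For an alcove $C$, the index of $G_C^+$ in $G_C$ is prime to $p$, and the maximal pro-$p$ subgroups of $G(K)$ are the conjugates of $G_C^+$.
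\end{description}

Let $C$ be the alcove in the positive Weyl chamber whose closure $\overline{C}$ contains the origin.
The function $c + \omega(e)$ is positive on $C$ exactly when $e \in \Lambda_c$.
So the group (\ref{eq:P}) is $G_C^+$, and $x_c(e)$ fixes $C$ exactly when $e \in \Lambda_c$.

As $\Phi$ is irreducible, $C$ is a simplex.
Of its $l+1$ panels, $l$ lie in the hyperplanes $\{b = 0\}$ for $b \in \Delta$.
The last one lies in a wall not containing the origin.
This wall is $\{a_0 + \omega(e) = 0\}$ for some negative root $a_0$ and some generator $e$ of $\Lambda_{a_0}$.

\begin{Not}
Put $\Pi = \Delta \cup \{a_0\}$.
For $b \in \Pi$, let $\epsilon_b$ be a generator of $\Lambda_b$, and let $F_b$ be the (relatively open) panel of $C$ on which $b + \omega(\epsilon_b)$ vanishes.
\end{Not}

\begin{Lem}\label{lem:panel}
The root $a_0$ is non-multipliable. Moreover, let $b \in \Pi$ and $c \in \Phi$.
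\begin{enumerate}
\item[(1)] If $c \notin \{b, 2b\}$ and $e \in \Lambda_c$, then $c + \omega(e) > 0$ on $F_b$.
\item[(2)] If $c$ is not proportional to $b$, then $x_c(e)$ fixes $F_b$ if and only if $e \in \Lambda_c$.
\end{enumerate}
\end{Lem}

\begin{proof}
If $c$ is negative and multipliable, then $\varpi \in \Lambda_{2c}$, so $2c + \omega(\varpi) \geq 0$ on $\overline{C}$.
Hence $c + \omega(e) > 0$ on $\overline{C}$ for all $e \in \Lambda_c$.
This shows that $a_0$ is non-multipliable, and proves (1) for $c = a_0/2$.
In the other cases of (1), $c$ is not a positive multiple of $b$.
A function $c + \omega(e)$ that is positive on $C$ then cannot vanish on $F_b$, so it is positive there.
In (2), no wall of direction $c$ meets $F_b$, so $c + \omega(e)$ has the same sign on $F_b$ as on $C$.
\end{proof}

\subsection{An upper bound and the unit ball}

\begin{Prop}\label{prop:rho}
For $b \in \Pi$, there is a continuous homomorphism $\rho_b : P \to \Lambda_b/\mm_b\Lambda_b$ that sends $x_b(e)$ to the class of $e$, and is trivial on $T^+$ and on $x_c(\Lambda_c)$ for $c \neq b$.
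If $b$ is non-multipliable, its kernel is $G_{F_b}^+$.
\end{Prop}

\begin{proof}
Put $R = G_{F_b}^+$.
We have $R \subset P \subset G_{F_b}$ by (B3), so $R$ is normal in $P$.
Let $V$ be the group $x_b(\Lambda_b)\,x_{2b}(\Lambda_{2b})$, where the second factor is omitted if $2b \notin \Phi$.
By Lemma \ref{lem:panel}(1), $R$ contains $T^+$ and $x_c(\Lambda_c)$ for $c \notin \{b,2b\}$.
Hence $P/R \simeq V/(V \cap R)$.
The function $b + \omega(e)$ is positive on $F_b$ exactly when $e \in \mm_b\Lambda_b$.
So, by (B3), the homomorphism $V \to \Lambda_b/\mm_b\Lambda_b$ given by $x_b(e)\,x_{2b}(z) \mapsto e$ is trivial on $V \cap R$, and has kernel exactly $V \cap R$ if $2b \notin \Phi$.
\end{proof}

Together, the $\rho_b$ define a continuous surjection from $P$ onto the elementary abelian $p$-group $\bigoplus_{b \in \Pi} \Lambda_b/\mm_b\Lambda_b$.
Its kernel is the open subgroup
\begin{equation}\label{eq:Q}
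Q = \prod_{c<0} x_c(\Lambda'_c) \cdot T^+ \cdot \prod_{c>0} x_c(\Lambda'_c), \qquad
\Lambda'_c = \begin{cases} \mm_c\Lambda_c & \text{if } c \in \Pi,\\ \Lambda_c & \text{otherwise.}\end{cases}
\end{equation}
In particular, $\Frat(P) \subset Q$.

The \textbf{combinatorial ball of radius $1$} around $C$ is the union of the closed alcoves containing a panel of $C$.

\begin{Prop}\label{prop:ball}
If $\Phi$ is reduced, $Q$ is the unique maximal pro-$p$ subgroup of the pointwise stabilizer of this ball.
\end{Prop}

\begin{proof}
By (B4), every pro-$p$ subgroup of $G_C$ lies in $P$.
So it suffices to show, for $b \in \Pi$, that an element of $P$ fixes all alcoves with panel $F_b$ if and only if it lies in $\ker \rho_b = G_{F_b}^+$.
This group fixes $C$ and is normal in $G_{F_b}$, which is transitive on those alcoves by (B4).
Hence it fixes them all.
Any other element of $P$ lies in $x_b(e)\, G_{F_b}^+$ for some generator $e$ of $\Lambda_b$.
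By (B1), it does not fix the alcove of $\mathbb{A}$ on the other side of $F_b$.
\end{proof}

\section{Roots in higher rank}
\label{sec:higher}

We now prove that $f_a = 0$ whenever $a$ makes an acute angle with a root of $\Pi$ not proportional to it.
We never need to know which factors of a commutator are non-trivial.

\subsection{Separating the factors of a commutator}

\begin{Lem}\label{lem:factors}
Let $b,c$ be non-proportional roots, and let $e \in \Lambda_b$ and $e' \in \Lambda_c$. Write
$$[x_b(e), x_c(e')] = \prod_{ib+jc \,\in\, \Sigma(b,c)} x_{ib+jc}(e_{ij}).$$
Then $e_{ij} \in \Lambda_{ib+jc}$ and $f_{ib+jc}(e_{ij}) = 0$ for all $i,j$.
\end{Lem}

\begin{proof}
The commutator fixes $C$, so $e_{ij} \in \Lambda_{ib+jc}$ by (B1).
By (R1) and (R2), $e_{ij}$ is a polynomial function of $(e,e')$ on the $K$-vector space $E_b \times E_c$.
Conjugation by $s \in S$ multiplies $e$, $e'$ and $e_{ij}$ by $b(s)$, $c(s)$ and $b(s)^i c(s)^j$.
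Since $b$ and $c$ are linearly independent, the morphism $(b,c) : S \to \mathbb{G}_m^2$ is surjective.
Hence $e_{ij}$ is homogeneous of degree $i$ in $e$ and of degree $j$ in $e'$.

Replace $(e,e')$ by $(\lambda e, \mu e')$ with $\lambda, \mu \in \mathbb{Z}$, and apply $\chi$.
By Lemma \ref{lem:torus}, we obtain
$$\sum_{i,j} \lambda^i \mu^j f_{ib+jc}(e_{ij}) = 0,$$
a relation in the $\mathbb{F}_p$-vector space of elements of $A$ killed by $p$.
In a root system of rank $2$, reduced or not, a root $ib + jc$ has $i,j \leq 2$, except in type $G_2$ where $i,j \leq 3$.
So $i,j \leq p-1$ by Hypothesis \ref{hyp}.
The monomials $\lambda^i\mu^j$ with $i,j \leq p-1$ are linearly independent as functions on $\mathbb{F}_p^2$.
Therefore every coefficient is zero.
\end{proof}

\subsection{Reflecting in a wall}

\begin{Prop}\label{prop:reflection}
Let $b \in \Pi$, and let $a$ be a root, not proportional to $b$, such that $\langle a, b^\vee \rangle > 0$.
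Then $f_a = 0$.
\end{Prop}

\begin{proof}
Let $\Sigma$ be the set of roots $ia + jb$ with integers $i \geq 1$ and $j$, and let $\Sigma'$ be the subset where $j < 0$.
Both sets are special.
By (R2), the groups $U_{\pm b}$ normalize $U_\Sigma$, and $U_{-b}$ normalizes $U_{\Sigma'}$.

Let $H$ be the group of elements of $U_\Sigma(K)$ that fix $F_b$.
By (B1) and Lemma \ref{lem:panel}(2), $H = \prod_{c \in \Sigma} x_c(\Lambda_c)$.
Define
$$\psi : H \to A, \qquad \prod_{c \in \Sigma} x_c(e_c) \mapsto f_a(e_a).$$
The root $a$ is not a sum of two or more elements of $\Sigma$.
So $U_{\Sigma \setminus \{a\}}$ is normal in $U_\Sigma$ by (R2), and the coordinate $e_a$ is additive on $U_\Sigma$.
Thus $\psi$ is a homomorphism.
It vanishes on $H \cap U_{\Sigma'}$, because $a \notin \Sigma'$.

Put $u = x_b(\epsilon_b)$, and let $w = vuv'$ be as in (B2).
The elements $u,v,v'$ fix $F_b$ and normalize $U_\Sigma$, so they normalize $H$.
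We claim that
\begin{equation}\label{eq:invariance}
\psi(ugu^{-1}) = \psi(g) \qquad \text{for all } g \in H.
\end{equation}
Both sides are homomorphisms in $g$, so we may take $g = x_c(e)$ with $c \in \Sigma$ and $e \in \Lambda_c$.
Then $ugu^{-1} = [u,g]\,g$, and $\psi$ kills each factor of $[u,g]$ by Lemma \ref{lem:factors}.
This proves (\ref{eq:invariance}).

Now let $x = x_a(e)$ with $e \in \Lambda_a$.
Since $\langle a,b^\vee\rangle > 0$, the element $w^{-1}xw$ of $U_{a - \langle a,b^\vee\rangle b}$ lies in $H \cap U_{\Sigma'}$.
So does its conjugate $g = v'w^{-1}xwv'^{-1}$, and so does $[v^{-1},x]$ by (R2).
From $uv' = v^{-1}w$ we get
$$u g u^{-1} = v^{-1} x v = [v^{-1},x]\, x.$$
Applying $\psi$ and (\ref{eq:invariance}), we find $0 = \psi(g) = \psi(x) = f_a(e)$.
\end{proof}

\section{Generators of a maximal pro-\texorpdfstring{$p$}{p} subgroup}
\label{sec:generators}

We keep Hypothesis \ref{hyp}, and the groups $P$ and $Q$ given by (\ref{eq:P}) and (\ref{eq:Q}).

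\subsection{Description of the Frattini subgroup}

\begin{Thm}\label{thm:frattini}
We have $[P,P] = P^p[P,P] = \Frat(P) = Q$.
In particular, $P$ is topologically finitely generated and
$$P/\Frat(P) \simeq \bigoplus_{b \in \Pi} \Lambda_b/\mm_b\Lambda_b \simeq \bigoplus_{b \in \Pi} \kappa_b.$$
If $\Phi$ is reduced, $\Frat(P)$ is the unique maximal pro-$p$ subgroup of the pointwise stabilizer of the combinatorial ball of radius $1$ around $C$.
\end{Thm}

\begin{proof}
We know that $[P,P] \subset P^p[P,P] \subset \Frat(P) \subset Q$.
In view of Proposition \ref{prop:ball}, it remains to check that $\chi$ kills each factor in (\ref{eq:Q}).
It kills $T^+$ by Lemmas \ref{lem:SL2} and \ref{lem:SU3}, and it kills $x_b(\mm_b\Lambda_b)$ by Lemma \ref{lem:torus}.

Let $c \in \Phi \setminus \Pi$.
The alcove $C$ contains no half-line of direction $-c^\vee$, so $\langle b, c^\vee \rangle > 0$ for some $b \in \Pi$.
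Then $\langle c, b^\vee\rangle > 0$ as well.
If $c$ is not proportional to $b$, then $f_c = 0$ by Proposition \ref{prop:reflection}.
Otherwise $c = 2b$ or $c = b/2$.
The roots of $\Delta$ are non-divisible and $a_0$ is non-multipliable, so either $c = 2b$ with $b \in \Delta$, or $c = a_0/2$ is negative and multipliable.
In both cases $f_c = 0$ by Lemma \ref{lem:SU3}.
\end{proof}

\begin{Rq}[In terms of valued root groups]
For non-divisible $a$, the Bruhat--Tits filtration of $U_a(K)$ is
$$U_{a,r} = \{x_a(e)\,x_{2a}(z) : \omega(e) \geq r,\ \omega(z) \geq 2r\}.$$
Let $-\theta$ be the non-divisible root among $a_0$ and $a_0/2$.
Formula (\ref{eq:Q}) says that $\Frat(P)$ is the directly generated product of $T^+$ and groups $V_a \subset U_a(K)$, as follows.
If $a \notin \Delta \cup \{-\theta\}$, then $V_a = P \cap U_a(K)$.
If $a \in \Delta \cup \{-\theta\}$, then $V_a$ is the term of the filtration that follows $P \cap U_a(K)$, with one exception.
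For the multipliable simple root when $L/K$ is unramified, this term must be multiplied by $P \cap U_{2a}(K)$.
This is the form of the statement in \cite[5.1.1 and 5.1.2]{Loisel}.
\end{Rq}

\subsection{Counting generators}

\begin{Cor}\label{cor:number}
For each $b \in \Pi$, choose elements $e \in \Lambda_b$ lifting an $\mathbb{F}_p$-basis of $\Lambda_b/\mm_b\Lambda_b$.
The elements $x_b(e)$ form a topological generating set of $P$ of minimal cardinality.
This cardinality is $m(l+1)$ if $L/K$ is ramified, and $m(n+1)$ if $L/K$ is unramified.
\end{Cor}

\begin{proof}
By Theorem \ref{thm:frattini}, these elements map to a basis of $P/\Frat(P)$.
This gives the first assertion, and $d(P) = \sum_{b \in \Pi} [\kappa_b : \mathbb{F}_p]$.

If $L/K$ is ramified, it is totally ramified because its degree is prime.
Each of the $l+1$ terms is then equal to $m$.

If $L/K$ is unramified, then $\omega(E_c \setminus \{0\}) = \mathbb{Z}$ for every root $c$.
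The walls are the hyperplanes $\{c = k\}$ with $c \in \Phi$ and $k \in \mathbb{Z}$.
So $C$ is defined by $b > 0$ for $b \in \Delta$ and $h < 1$, which gives $a_0 = -h$.
Moreover $[\kappa_b : \mathbb{F}_p] = m[L_b : K]$ for all $b$.
By (\ref{eq:degrees}), the sum is $m(n+1)$.
\end{proof}

Theorems \ref{thm:intro:number} and \ref{thm:intro:frattini} are proved.

\begin{Rq}[Almost $K$-simple groups]
A simply connected quasi-split group that is only almost $K$-simple is a Weil restriction $R_{K'/K}(G')$, with $K'/K$ finite separable and $G'$ absolutely almost simple \cite[6.21]{BorelTits}.
Its group of $K$-points is $G'(K')$.
So the results apply to it, with $m$ multiplied by the residue degree of $K'/K$.
\end{Rq}

\begin{Rq}[Residue characteristic $3$]
In type $BC_l$, we used $p \neq 3$ only in Lemma \ref{lem:torus}, to find an element of $T^+$ multiplying $E_{\pm a}$, for $a$ multipliable, by $1$ plus a uniformizer.
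If $L/K$ is unramified, $\widetilde{a}(1+\pi)$ does this for a uniformizer $\pi$ of $K$.
If $l \geq 2$, the torus of $G = \mathrm{SU}_{2l+1}$ consists of the matrices $\diag(t_1,\dots,t_l,t_0,1/\bar t_l,\dots,1/\bar t_1)$ with $t_0 = \prod_{i \geq 1} \bar t_i/t_i$.
For the root $a$ of index $i$, pick another index $j \geq 1$, and take $t_i = 1/t_j = 1 + \varpi$ and the remaining $t_k$ equal to $1$.
Then $t_0 = 1$, and $E_a$ and $E_{-a}$ are multiplied by $\bar t_i$ and $1/t_i$.
Hence both theorems also hold for $p = 3$, unless $\Phi$ has type $G_2$ or $G$ is a ramified $\mathrm{SU}_3$.
The restriction in type $G_2$ is needed: the split group over $\mathbb{Q}_3$ requires a fourth generator \cite[\S 2.10]{CornutRay}.
\end{Rq}

\begin{thebibliography}{99}

\bibitem{Ariaz} R.~Ariaz, S.~Creech, B.~Hu, S.~Khunger, K.~Kozio\l, B.~Rankothge and B.~Z.~Zhang, \emph{Mod $p$ Iwasawa algebras of pro-$p$ Iwahori subgroups}, arXiv:2601.09021.

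\bibitem{Borel} A.~Borel, \emph{Linear algebraic groups}, 2nd ed., Graduate Texts in Mathematics 126, Springer, 1991.

\bibitem{BorelTits} A.~Borel and J.~Tits, \emph{Groupes r\'eductifs}, Publ. Math. IH\'ES 27 (1965).

\bibitem{BT1} F.~Bruhat and J.~Tits, \emph{Groupes r\'eductifs sur un corps local I}, Publ. Math. IH\'ES 41 (1972).

\bibitem{BT2} F.~Bruhat and J.~Tits, \emph{Groupes r\'eductifs sur un corps local II}, Publ. Math. IH\'ES 60 (1984).

\bibitem{CapdeboscqRemy} I.~Capdeboscq and B.~R\'emy, \emph{On some pro-$p$ groups from infinite-dimensional Lie theory}, Math. Z. 278 (2014); arXiv:1302.4174.

\bibitem{CornutRay} C.~Cornut and J.~Ray, \emph{Generators of the pro-$p$ Iwahori and Galois representations}, arXiv:1611.06084.

\bibitem{DDMS} J.~D.~Dixon, M.~P.~F.~du Sautoy, A.~Mann and D.~Segal, \emph{Analytic pro-$p$ groups}, 2nd ed., Cambridge University Press, 1999.

\bibitem{DottoLeHung} A.~Dotto and B.~V.~Le Hung, \emph{Cohomology of $p$-adic Chevalley groups}, arXiv:2507.13500.

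\bibitem{LoiselProfinite} B.~Loisel, \emph{On profinite subgroups of an algebraic group over a local field}, arXiv:1607.05550.

\bibitem{Loisel} B.~Loisel, \emph{Explicit generators of some pro-$p$ groups via Bruhat-Tits theory}, arXiv:1701.02194. Statements and numbering are those of the January 2017 version.

\bibitem{PetrovStavrova} V.~Petrov and A.~Stavrova, \emph{Elementary subgroups of isotropic reductive groups}, St. Petersburg Math. J. 20 (2009).

\bibitem{PrasadRaghunathan} G.~Prasad and M.~S.~Raghunathan, \emph{Topological central extensions of semi-simple groups over local fields}, Ann. of Math. 119 (1984).

\bibitem{Tits} J.~Tits, \emph{Reductive groups over local fields}, Proc. Sympos. Pure Math. 33, Part 1, Amer. Math. Soc., 1979.

\bibitem{TitsWeiss} J.~Tits and R.~M.~Weiss, \emph{Moufang polygons}, Springer Monographs in Mathematics, Springer, 2002.

\end{thebibliography}

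\end{document}
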